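\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\fal}{\mathrm{A}}
\newcommand{\pfal}{\mathrm{A}^p}
\newcommand{\fA}{\mathcal{A}}
\newcommand{\trig}{\mathrm{Trig}}
\newcommand{\smat}{\mathrm{S}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ome}{\omega}
\newcommand{\sig}{\sigma}

\begin{document}

\title{Isomorphisms of $p$-Fourier algebras on compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ and $H$ be compact groups and $1<p\leq\infty$. Lee, Samei and Spronk showed that, for $p\neq2$, an isometric isomorphism $\pfal(G)\cong\pfal(H)$ forces $G\cong H$, and they asked about $p=2$. We study algebra isomorphisms with no condition on their norms. For every such $p$, including $2$, an isomorphism forces the identity components to be isomorphic, and for connected groups it is automatically isometric. This remains true with dimension weights. For $p\neq2$, an isomorphism of the unweighted algebras forces $G$ and $H$ to have isomorphic open subgroups. For $p=2$ this last conclusion fails even for isometric isomorphisms.
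\end{abstract}

\maketitle

\subsection{Introduction and plan}
The $p$-Fourier algebra $\pfal(G)$ of a compact group was introduced by Lee, Samei and Spronk (\cite{lss}). It consists of the continuous functions $u$ for which
\[
\norm{u}_{\pfal}=\sum_{\pi\in\widehat G}d_\pi^{1+\frac1{p'}}\norm{\hat u(\pi)}_{\smat^p}<\infty,
\qquad \tfrac1p+\tfrac1{p'}=1 .
\]
The case $p=1$ is the Fourier algebra $\fal(G)$. Building on Walter's theorem (\cite{walter}), they prove in \cite[Thm.\ 1.10]{lss} that if $p\neq2$, and $\pfal(G)$ and $\pfal(H)$ are \emph{isometrically} isomorphic, then $G\cong H$. Certain weights depending on $d_\pi$ are allowed. Their argument rests on the description of the isometries of Schatten classes, so it needs both hypotheses. The case $p=2$ is their Question (b).

For abelian groups all algebra isomorphisms are known, by the work of Beurling and Helson (\cite{bh}) and of Cohen (\cite{cohen}). For general groups, the published results that we know of concern $p=1$ and assume more: complete boundedness (\cite{is,daws}), contractivity (\cite{pham}), or small distortion (\cite{kr}). For $p>1$ there is the further obstacle that $\pfal(G)$ need not restrict onto the Fourier algebra of a torus (\cite[\S3.2]{lss}).

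Suppose that $1<p\leq\infty$ and that $\pfal(G)\cong\pfal(H)$ merely as complex algebras. We prove the following.
\begin{itemize}
\item The identity components $G_e$ and $H_e$ are isomorphic. If $G$ is connected, then $G\cong H$, and the algebra isomorphism is isometric and of an explicit form. This includes $p=2$ and all of the weights in \cite[Thm.\ 1.10]{lss}. It gives a complete classification for compact Lie groups (Theorem \ref{theo:main}).
\item If $p\neq2$, then $G$ and $H$ have isomorphic open subgroups (Theorem \ref{theo:open}).
\item If $p=2$, there need be no isomorphic open subgroups, even when the algebra isomorphism is isometric (Example \ref{ex:two}).
\end{itemize}
Thus Question (b) has a positive answer for connected groups and a negative answer in general. Finite groups of equal order have isomorphic algebras, so the passage to open subgroups cannot be avoided. We do not treat $p=1$.

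Section \ref{sec:adm} converts boundedness of a composition operator into estimates on Fourier coefficients. In Section \ref{sec:conn} we use these, together with semiclassical measures (see \cite[Ch.\ 5]{zworski} for this technique), to handle simple Lie groups and then all connected groups. Section \ref{sec:disc} deals with disconnected groups. It borrows the matrix-valued $U^2$ norm of Gowers and Hatami (\cite{gh}), the majority argument of \cite{blr}, and the idea of Lebedev and Olevski\u{\i} (\cite{lo}) that a nowhere dense set of positive measure contains too many patterns to be a multiplier. We end with a table of results and some questions.

\subsection{Fourier series and random matrices}
Throughout, $1<p\leq\infty$ and $\ome(\pi)=\theta(\log d_\pi)$, where $\theta:[0,\infty)\to(0,\infty)$ is non-decreasing and $\theta(s+t)\leq\theta(s)\theta(t)$. Examples are $\ome(\pi)=d_\pi^\alpha$ with $\alpha\geq0$. Haar measures are normalized, and $C$ denotes a constant which may change from line to line.

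Let $\tau$ be the normalized trace on matrices, $\norm{a}_r=\tau(|a|^r)^{1/r}$ and $\phi_\pi=\tau\circ\pi$. The norm of $\fA(G)=\pfal(G,\ome)$ is
\[
\Bigl\Vert\sum_\pi\tau(a_\pi\pi(\cdot))\Bigr\Vert_\fA=\sum_\pi\ome(\pi)\norm{a_\pi}_p .
\]
The Gelfand spectrum of $\fA(G)$ is $G$ (\cite[Cor.\ 1.8]{lss}). The map $a\mapsto d_\pi\tau(a\pi(\cdot))$ is an isometry from $\norm{\cdot}_2$ onto a subspace $\trig_\pi$ of $L^2(G)$, whose orthogonal projection we call $P_\pi$. Operators on $L^2(G)$ act entrywise on matrix-valued functions $F$, for which we put $\norm{F}^2=\int\norm{F(s)}_2^2\,ds$.

With $g_{ij},g_i,g_j'$ independent standard complex Gaussians, we call
\[
y=d^{-1/2}[g_{ij}]\qquad\text{and}\qquad y=d^{-1/2}[g_ig_j']
\]
the \emph{Gaussian} and the \emph{rank one} random $d\times d$ matrix. They have the same covariance. In the first case each moment of $\norm{y}_\infty$ is bounded independently of $d$. In the second case this is true of $\norm{y}_2$, and $\norm{y}_r=d^{\frac12-\frac1r}\norm{y}_2$. For a linear map $S$ into a normed space, all moments of $\norm{Sy}$ are equivalent, with constants depending only on the exponents. This is Kahane's inequality, applied twice in the rank one case.

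We also use the non-commutative Khintchine inequality (\cite{lp}): for $2\leq r<\infty$,
\begin{equation}\label{eq:khin}
\Ee\Bigl\Vert\sum g_ib_i\Bigr\Vert_r^r\leq C_r\Bigl(\Bigl\Vert\Bigl(\sum b_i^*b_i\Bigr)^{1/2}\Bigr\Vert_r^r+\Bigl\Vert\Bigl(\sum b_ib_i^*\Bigr)^{1/2}\Bigr\Vert_r^r\Bigr).
\end{equation}

\subsection{Compact groups and affine maps}\label{ssec:structure}
Let $H$ be compact and connected. By \cite[Thm.\ 9.24]{hm} there is a surjective homomorphism with central kernel
\[
q:\tilde H=Z(H)_e\times\prod_{j\in J}\tilde H_j\to H,
\]
where the $\tilde H_j$ are simply connected simple Lie groups. The image of $\prod\tilde H_j$ is the commutator subgroup $H'$, which is the common kernel of the one-dimensional characters. Let $q_j$ be the induced map of $H$ onto the adjoint group of $\tilde H_j$. The common kernel of the $q_j$ is $Z(H)$, and $Z(H)\cap H'$ is totally disconnected. Every element of $H$ lies in a closed connected abelian subgroup (\cite[Thm.\ 9.32]{hm}).

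For $J_-\subseteq J$, let $\iota:\tilde H\to\tilde H$ invert the coordinates in $J_-$ and fix the others. We call a homeomorphism $\psi:H\to G$ a \emph{twisted isomorphism} if $\psi\circ q\circ\iota$ is a homomorphism for some $J_-$. The choices $J_-=\varnothing$ and $J_-=J$ give the isomorphisms and the anti-isomorphisms.

A map $\psi$ on a coset is \emph{affine} if $\psi(ab^{-1}c)=\psi(a)\psi(b)^{-1}\psi(c)$, and \emph{anti-affine} if $s\mapsto\psi(s)^{-1}$ is affine. We need the Cohen--Host theorem in the following form (\cite{host}; see also \cite[Thm.\ 3.7]{is} and \cite{daws}): \emph{if $K$ is compact abelian, $L$ is compact, and a continuous map $L\to K$ induces a bounded homomorphism $\fal(K)\to\fal(L)$, then it is affine on each coset of some open subgroup of $L$.}

\section{Admissible maps}\label{sec:adm}

\subsection{Definition and elementary properties}
A continuous map $\psi:H\to G$ is \emph{admissible} if $\Phi u=u\circ\psi$ defines a bounded map $\Phi:\fA(G)\to\fA(H)$.

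\begin{lemma}\label{lem:funct}
Translations, inversion and continuous homomorphisms are admissible, with $\norm{\Phi}\leq1$. If $G_0$ is an open subgroup of $G$, extension by zero is bounded from $\fA(G_0)$ to $\fA(G)$.
\end{lemma}

\begin{proof}
The claims on translations and inversion are clear. Let $\rho=\bigoplus_k\sig_k$ be a finite sum of irreducible representations, and let $a_k$ be the diagonal blocks of a matrix $a$. Then
\[
\norm{\tau(a\rho(\cdot))}_\fA\leq\sum_k\ome(\sig_k)\frac{d_{\sig_k}}{d_\rho}\norm{a_k}_p\leq\theta(\log d_\rho)\norm{a}_p .
\]
For a homomorphism $\psi$, take $\rho=\pi\circ\psi$. If $[G:G_0]=n$ and $\sig\in\widehat{G_0}$, the extension by zero of $\tau(a\sig(\cdot))$ is $n\tau((a\oplus0)\rho(\cdot))$, where $\rho$ is induced from $\sig$. Here $\theta(\log d_\rho)\leq\theta(\log n)\ome(\sig)$.
\end{proof}

We call $\psi$ \emph{bi-admissible} if it is an admissible homeomorphism onto an open subset of $G$, and $\Phi^\sharp v=v\circ\psi^{-1}$, extended by zero, defines a bounded map $\fA(H)\to\fA(G)$. By the lemma, this property survives translation, inversion, and restriction to open subgroups. By Gelfand theory and the closed graph theorem, every algebra isomorphism $\fA(G)\to\fA(H)$ is induced by a bi-admissible homeomorphism.

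\begin{lemma}\label{lem:comp}
Let $\psi$ be bi-admissible with $\psi(e)=e$, so that $\psi(H_e)=G_e$. If $\gamma$ is a continuous homomorphism from $G_e$ to a compact Lie group, then $\gamma\circ\psi|_{H_e}$ is admissible. The corresponding statement holds for $\psi^{-1}|_{G_e}$.
\end{lemma}

\begin{proof}
Lie groups have no small subgroups, so there is a closed normal subgroup $N$ of $G$ with $G/N$ Lie and $N\cap G_e\subseteq\ker\gamma$. Then $\gamma$ extends to the open subgroup $G_eN$. Compose with this extension, extend by zero, apply $\Phi$, and restrict to $H_e$. Each step is bounded by Lemma \ref{lem:funct} or by hypothesis. For $\psi^{-1}$ use $\Phi^\sharp$.
\end{proof}

\subsection{Two estimates}
Let $\psi$ be admissible. For $\pi\in\widehat G$ and $\sig\in\widehat H$ put
\[
\Psi_\pi=\pi\circ\psi,\qquad m(\pi,\sig)=\norm{P_\sig\Psi_\pi},\qquad
T_{\sig,\pi}y=d_\sig^2\int_H\overline{\tau(y\sig(s))}\,\Psi_\pi(s)\,ds .
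\]
Then $\sum_\sig m(\pi,\sig)^2=1$. If $b$ is the coefficient at $\sig$ of $\Phi\tau(a\pi(\cdot))$, then $\tau(aT_{\sig,\pi}y)=\tau(by^*)$. Hence
\begin{equation}\label{eq:dual}
\norm{T_{\sig,\pi}y}_{p'}\leq\norm{\Phi}\frac{\ome(\pi)}{\ome(\sig)}\norm{y}_{p'} .
\end{equation}
Let $\kappa=\min\{1,\frac12+\frac1{p'}\}$. Since $p>1$, we have $\kappa>\frac12$.

\begin{lemma}\label{lem:est}
There is $C$ such that, for all $\pi$ in $\widehat G$:

{\bf (i)} $\displaystyle\sum_{\sig\in\widehat H}\ome(\sig)d_\sig^\kappa\,m(\pi,\sig)\leq C\ome(\pi)d_\pi^\kappa$;

{\bf (ii)} if $P_R$ is the orthogonal projection onto a subspace $R$ of some $\trig_\sig$, then
\[
\norm{P_R\Psi_\pi}^2\leq C\frac{\ome(\pi)}{\ome(\sig)}\Bigl(\frac{\dim R}{d_\sig^2}\Bigr)^{\kappa-\frac12}.
\]
\end{lemma}

\begin{proof}
(i) For $d\times d$ matrices $\norm{b}_p\geq d^{\kappa-1}\norm{b}_2$, so
$\norm{v}_\fA\geq\sum_\sig\ome(\sig)d_\sig^\kappa\norm{P_\sig v}_{L^2}$.
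Let $u=d_\pi\tau(y\pi(\cdot))$, where $y$ is Gaussian if $p\geq2$ and rank one if $p<2$. Then $\Ee\norm{u}_\fA\leq C\ome(\pi)d_\pi^\kappa$ and $\Ee\norm{P_\sig\Phi u}_{L^2}^2=m(\pi,\sig)^2$. Take $v=\Phi u$, take expectations, and apply Kahane's inequality to each term.

(ii) Let $(f_k)$ be an orthonormal basis of $R$ and $b_k=\int\bar f_k\Psi_\pi$. Bessel's inequality gives $\sum b_k^*b_k\leq1$ and $\sum b_kb_k^*\leq1$. Identify $R$ with a space of $d_\sig\times d_\sig$ matrices, and let $y_R$ be the projection onto it of the Gaussian matrix $y$. Then $Y=T_{\sig,\pi}y_R$ is distributed as $\sum g_kb_k$. So $\Ee\norm{Y}_2^2=\norm{P_R\Psi_\pi}^2$ and
\[
\Ee\norm{Y}_4^4=\tau\Bigl(\Bigl(\sum b_k^*b_k\Bigr)^2\Bigr)+\tau\Bigl(\Bigl(\sum b_kb_k^*\Bigr)^2\Bigr)\leq2\,\Ee\norm{Y}_2^2 .
\]
H\"older's inequality now gives $\Ee\norm{Y}_2^2\leq\sqrt2\,\Ee\norm{Y}_1\leq\sqrt2\,\Ee\norm{Y}_{p'}$.

We have $\Ee\norm{y_R}_2^2=\dim R/d_\sig^2$. Also $\Ee\norm{y_R}_\infty^2\leq C$, since $y_R$ is a conditional expectation of $y$. Thus $\Ee\norm{y_R}_{p'}\leq C(\dim R/d_\sig^2)^{\kappa-1/2}$, and (\ref{eq:dual}) finishes the proof.
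\end{proof}

\section{Connected groups}\label{sec:conn}

\subsection{Simple Lie groups}
Let $L$ be a compact connected simple Lie group. We identify its Lie algebra with its dual by an invariant inner product, and write $|\sig|^2$ for the eigenvalue of the Laplacian $\Delta\geq0$ on $\trig_\sig$. Let $c(L)$ be the least number of positive roots which are not orthogonal to $\Lambda$, as $\Lambda$ ranges over the non-zero dominant weights. Weyl's dimension formula gives
\[
d_\sig\geq C^{-1}|\sig|^{c(L)}\qquad(\sig\in\widehat L).
\]
It also gives a highest weight $\Lambda\neq0$ of $L$ for which the representation of highest weight $N\Lambda$ has dimension comparable to $N^{c(L)}$. The \emph{type} of $L$ is the pair $(c(L),\dim L)$, and types are ordered lexicographically.

Adjoint orbits carry their invariant probability measures. If $\sig_N$ has highest weight $\Lambda_N$ and $\Lambda_N/N$ tends to a point of the orbit $O$, then Kirillov's character formula (\cite[Ch.\ 5]{kirillov}) yields
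\begin{equation}\label{eq:kir}
\phi_{\sig_N}(\exp(X/N))\longrightarrow\int_Oe^{i\langle X,\xi\rangle}\,d\xi,\quad\text{locally uniformly in }X.
\end{equation}

\begin{proposition}\label{prop:simple}
Let $G$ and $H$ be compact connected simple Lie groups, with $G$ adjoint and $H$ simply connected. Suppose that the type of $G$ is at most that of $H$. Then every non-constant admissible $\psi:H\to G$ with $\psi(e)=e$ is a covering homomorphism or a covering anti-homomorphism.
\end{proposition}

\begin{proof}
Put $c=c(G)$. Choose $\Lambda$ for $G$ as above, let $O\subset\fg$ be its orbit, and let $\pi_N$ have highest weight $N\Lambda$. Write $\Psi_N=\Psi_{\pi_N}$ and $m_N(\sig)=m(\pi_N,\sig)$. We have $d_\sig/N^c\geq C^{-1}(|\sig|/N)^c$. In particular $\ome(\pi_N)\leq C_\eps\ome(\sig)$ when $|\sig|\geq\eps N$, and Lemma \ref{lem:est} (i) gives
\begin{equation}\label{eq:lone}
\sum_{|\sig|\geq\eps N}\Bigl(\frac{d_\sig}{N^c}\Bigr)^\kappa m_N(\sig)\leq C_\eps\qquad(\eps>0).
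\end{equation}

\emph{Step 1: $\psi$ has a weak derivative.} Write $|h|$ for the distance from $h$ to $e$. Using (\ref{eq:lone}) for the terms with $|\sig|\geq N$, we get
\[
\norm{\Psi_N(h\,\cdot)-\Psi_N}^2\leq\sum_\sig\min\{4,|\sig|^2|h|^2\}\,m_N(\sig)^2\leq C(N|h|)^{2\kappa}.
\]
As $\fg$ is simple, both $\norm{d\pi_N(Y)}_2$ and $\norm{d\pi_N(Y)}_\infty$ are comparable to $N|Y|$. So $\norm{\pi_N(g)-1}_2\geq C^{-1}N|g|$ whenever $N|g|$ is below a fixed constant. Taking $N$ comparable to $1/\delta$, we see for small $\delta$ that the set of $s$ with $\delta<|\psi(hs)\psi(s)^{-1}|\leq2\delta$ has measure at most $C(|h|/\delta)^{2\kappa}$. For small $h$ only small $\delta$ occur, by uniform continuity. Fix $1<r<2\kappa$ and sum over $\delta=2^k|h|$, $k\geq0$, to obtain
\[
\int_H|\psi(hs)\psi(s)^{-1}|^r\,ds\leq C|h|^r .
\]
Regard $G$ as a matrix group. The last estimate says that $\psi\in W^{1,r}$. Write $XF(s)=\frac{d}{dt}F(\exp(tX)s)|_{t=0}$ for $X\in\fh$. The difference quotients of $\psi$ converge in $L^r$, so there are linear maps $D_s:\fh\to\fg$ with $X\psi(s)=(D_sX)\psi(s)$ a.e. Let $B_s=D_s^*:\fg\to\fh$. Since $\psi$ is not constant, $B_s\neq0$ on a set of positive measure.

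\emph{Step 2: limit measures.} From now on, limits in $N$ are taken along a fixed free ultrafilter. Consider the Hilbert space ultraproduct of the spaces of $d_{\pi_N}\times d_{\pi_N}$ matrix-valued $L^2$-functions on $H$. Let $\mathcal K$ be the closure in it of the bounded sequences $(F_N)$ for which, for some constant $A$, each $F_N$ has spectrum in $\{|\sig|\leq AN\}$. The unitaries
\[
V_N(X,Y)F(s)=\pi_N(\exp(Y/N))\,F(\exp(X/N)s)
\]
induce a strongly continuous representation $V$ of the vector group $\fh\oplus\fg$ on $\mathcal K$. Indeed, $\exp(X/N)\exp(X'/N)=\exp((X+X')/N+O(N^{-2}))$, and the derivatives of the representations involved have norm $O(N)$. Multiplication by $\trig(H)$, and hence by $C(H)$, preserves $\mathcal K$ and commutes with $V$. So there is a spectral measure $\mathsf E$ on $H\times\fh\times\fg$ with
\[
fV(X,Y)=\int f(s)e^{i\langle X,\eta\rangle+i\langle Y,\xi\rangle}\,d\mathsf E(s,\eta,\xi).
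\]
Put $\nu_F=\langle\mathsf E(\cdot)F,F\rangle$. By (\ref{eq:lone}), $\Psi=(\Psi_N)$ lies in $\mathcal K$. By Step 1 and (\ref{eq:kir}),
\begin{align*}
\langle fV(X,Y)\Psi,\Psi\rangle
&=\lim_N\int_Hf(s)\,\phi_{\pi_N}\bigl(\exp(Y/N)\psi(\exp(X/N)s)\psi(s)^{-1}\bigr)\,ds\\
&=\int_H\int_Of(s)e^{i\langle Y+D_sX,\xi\rangle}\,d\xi\,ds .
\end{align*}
Thus
\begin{equation}\label{eq:nupsi}
\nu_\Psi\text{ is the image of }ds\,d\xi\text{ on }H\times O\text{ under }(s,\xi)\mapsto(s,B_s\xi,\xi).
\end{equation}

A sequence $(\sig_N)$ with $0<\lim|\sig_N|/N<\infty$ gives a vector $(P_{\sig_N}\Psi_N)$ in $\mathcal K$. Sequences which differ along the ultrafilter give orthogonal components of $\Psi$. We list the non-zero ones as $F_1,F_2,\dots$, with sequences $(\sig^j_N)$ and limit orbits $O_j\subset\fh\setminus\{0\}$ as in (\ref{eq:kir}). By (\ref{eq:lone}), the $k$th largest value of $m_N$ on $\{|\sig|\geq\eps N\}$ is at most $C_\eps/k$. Hence $\Psi-\sum F_j$ is the limit, as $\eps\to0$, of the vectors $(\sum_{|\sig|<\eps N}P_\sig\Psi_N)$. It is therefore fixed by every $V(X,0)$, so its measure is carried by $\{\eta=0\}$.

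We claim that the $(s,\eta)$-marginal of $\nu_{F_j}$ is absolutely continuous with respect to the measure $\ell_j=ds\,d\eta$ on $H\times O_j$. Write $\sig=\sig_N^j$ and $P_\sig\Psi_N=\sum f_kb_k$, where $(f_k)$ is an orthonormal basis of $\trig_\sig$ and the matrices $b_k$ are orthogonal. Given $K>1$, remove the terms with $\norm{b_k}_2^2>Kd_\sig^{-2}$ and call the remainder $F_N'$. At most $d_\sig^2/K$ terms are removed. So Lemma \ref{lem:est} (ii) gives $\norm{F_j-F'}^2\leq CK^{1/2-\kappa}$, where $F'=(F_N')$.

For a finite sum $a(s,\eta)=\sum h_l(s)e^{i\langle X_l,\eta\rangle}$ with $h_l\in C(H)$, let $A_N$ be the operator $f\mapsto\sum h_l\,f(\exp(X_l/N)\,\cdot)$. Since $\sum_kf_k(s)\overline{f_k(t)}=d_\sig^2\phi_\sig(st^{-1})$, formula (\ref{eq:kir}) gives
\[
\int|a|^2\,d\nu_{F'}=\lim_N\norm{A_NF_N'}^2\leq K\lim_Nd_\sig^{-2}\sum_k\norm{A_Nf_k}^2=K\int|a|^2\,d\ell_j .
\]
Such functions $a$ are dense in $L^2$ of any finite measure on $H\times\fh$. So the marginal of $\nu_{F'}$ is at most $K\ell_j$. Letting $K\to\infty$ proves the claim.

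\emph{Step 3: $B_s$ is a similarity on a set of positive measure.} By Step 2, for almost all $(s,\xi)$ the point $B_s\xi$ lies in $\{0\}\cup\bigcup O_j$. Orbits are real algebraic sets and connected analytic manifolds. So for almost every $s$, the set $B_sO$ lies in a single one of these orbits. Since $O$ spans $\fg$, there is an orbit $O'$ among the $O_j$ for which $U=\{s:B_sO\subseteq O'\}$ has positive measure.

In particular there is a non-zero $F_j$. For it, (\ref{eq:lone}) bounds $\lim d_{\sig_N^j}/N^c$, which forces $c(H)\leq c$. The hypothesis on types now gives $\dim G\leq\dim H$.

Let $\ell=ds\,d\eta$ on $H\times O'$, and let $F=\sum_{O_j=O'}F_j$. By (\ref{eq:lone}) this series converges absolutely. The measure $\nu=\nu_F$ is the restriction of $\nu_\Psi$ to $\{\eta\in O'\}$, and its marginal is absolutely continuous with respect to $\ell$. By (\ref{eq:nupsi}), for almost every $s\in U$ the set $B_sO$ has positive measure in $O'$. By analyticity it spans $\fh$, so $B_s$ is onto, and hence bijective. Analyticity also gives $B_s^{-1}O'\subseteq O$, so $B_sO=O'$.

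The centred ellipsoids of least volume containing $O$ and $O'$ are invariant, so they are balls. Hence $B_s$ is $\lambda$ times an isometry, where $\lambda$ is the ratio of the radii and does not depend on $s$. It follows that $B_s$ carries $d\xi$ to $d\eta$. Therefore
\begin{equation}\label{eq:graph}
\nu\text{ is the lift of }\ell|_{U\times O'}\text{ to the graph }\Sigma=\{(s,\eta,B_s^{-1}\eta):s\in U,\ \eta\in O'\}.
\end{equation}

\emph{Step 4: $\nu$ is invariant under the geodesic flow.} Let $\varphi_t(s,\eta,\xi)=(\exp(t\eta)s,\eta,\xi)$, with generator $\mathcal X$. We have $\nu=\sum\nu_{jk}$, where $\nu_{jk}=\langle\mathsf E(\cdot)F_j,F_k\rangle$ and $O_j=O_k=O'$. These measures have compact support, and the series converges absolutely in total variation.

Let $(X_l)$ be an orthonormal basis of $\fh$. For smooth $f$ we have $[\Delta,f]=(\Delta f)-2\sum(X_lf)X_l$, and $\Delta$ commutes with $V_N$. Apply this identity to $V_N(X,Y)P_{\sig_N^j}\Psi_N$, pair with $P_{\sig_N^k}\Psi_N$, and divide by $2N$. With $a=f(s)e^{i\langle X,\eta\rangle+i\langle Y,\xi\rangle}$ we obtain
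\[
\lim_N\frac{|\sig_N^k|^2-|\sig_N^j|^2}{2N}\bigl\langle fV_N(X,Y)P_{\sig_N^j}\Psi_N,P_{\sig_N^k}\Psi_N\bigr\rangle=-i\int\mathcal Xa\,d\nu_{jk}.
\]
The span of these functions $a$ is $C^1$-dense on compact sets. If the fraction has an infinite limit, then $\nu_{jk}=0$. If it has a finite limit $r_{jk}$, then $\int\mathcal Xa\,d\nu_{jk}=ir_{jk}\int a\,d\nu_{jk}$ for all smooth $a$, so $(\varphi_t)_*\nu_{jk}=e^{ir_{jk}t}\nu_{jk}$.

Let $w_{jk}$ be the density of $\nu_{jk}$ with respect to $\sum|\nu_{jk}|$. Then $\nu_t=(\varphi_t)_*\nu$ has density $w_t=\sum e^{ir_{jk}t}w_{jk}$. As $\sum|w_{jk}|=1$, this is continuous in $t$ at almost every point.

On the other hand, the flow preserves $\ell$. By (\ref{eq:graph}), $\nu_t$ is then the lift of $\ell$ to the graph $\varphi_t\Sigma$. It agrees with $\nu$ on $\Sigma\cap\varphi_t\Sigma$ and vanishes on the rest of $\Sigma$. So at almost every point where $w_0>0$, we have $w_t\in\{0,w_0\}$ for all rational $t$. By continuity, $w_t=w_0$ there for all $t$. The total masses agree, so $\nu_t=\nu$.

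\emph{Step 5: conclusion.} On $U$ we have $D_s=\lambda^2B_s^{-1}$. Fix $t$. By Step 4, for almost every $\eta\in O'$, the functions $1_U(s)$ and $1_U(s)D_s\eta$ are a.e.\ invariant under $s\mapsto\exp(t\eta)s$. By continuity of translation in $L^1$, this holds for every $\eta\in O'$. The elements $\exp(t\eta)$ generate $H$, so $U$ is conull. Moreover $\eta^2\psi=(D_s\eta)^2\psi$ in the sense of distributions.

Average this equation over $\eta\in O'$. The left side becomes a non-zero multiple of $\Delta\psi$. The right side becomes the constant matrix $\lambda^4\int_O\xi^2\,d\xi$ times $\psi$. By elliptic regularity $\psi$ is smooth. After rescaling the metric, it is a local isometry.

Thus $D=D_e$ satisfies $\psi(\exp X)=\exp DX$. It also preserves curvature, that is, $D[[X,Y],Z]=[[DX,DY],DZ]$. Since $[\fh,\fh]=\fh$, there is a Lie algebra isomorphism $A$ with $D(\mathrm{ad}X)D^{-1}=\mathrm{ad}(AX)$. Then $A^{-1}D$ commutes with $\mathrm{ad}\,\fh$, so it is a non-zero real scalar $t$. The curvature identity gives $t^3=t$. Hence $D=\pm A$, and the result follows because $\exp$ is onto.
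\end{proof}

\subsection{Direct products}
Next we show that a covering cannot be moved about by a second, connected, factor.

\begin{lemma}\label{lem:prod}
Let $\beta:L\to G$ be a covering homomorphism or anti-homomorphism of compact connected simple Lie groups, with $G$ adjoint. Let $K$ be a compact connected group and let $a,b:K\to G$ be continuous. If $(x,k)\mapsto a(k)\beta(x)b(k)$ is admissible on $L\times K$, then $a$ and $b$ are constant.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:funct} and Section \ref{ssec:structure} we may suppose that $K$ is abelian. For $\pi\in\widehat G$, let $W_\pi(k)$ be the function $\pi(a(k)\beta(\cdot)b(k))$ on $L$. The orthogonality relations give
\[
\langle W_\pi(k),W_\pi(l)\rangle=\phi_\pi(a(l)^{-1}a(k))\,\phi_\pi(b(k)b(l)^{-1}).
\]
Expand $W_\pi=\sum_{\chi\in\widehat K}w_\chi\chi$. All representations of $L\times K$ which occur have dimension $d_\pi$. So Lemma \ref{lem:est} (i) gives $\sum\norm{w_\chi}\leq C$, while $\sum\norm{w_\chi}^2=1$. Therefore
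\[
\iint|\langle W_\pi(k),W_\pi(l)\rangle|\,dk\,dl\geq\max_\chi\norm{w_\chi}^2\geq C^{-2}.
\]
Let the highest weight of $\pi$ be $N$ times the sum of the positive roots. By Weyl's formula, $\phi_\pi(\exp Y)=\prod_{\alpha>0}\frac1{2N+1}\sum_{|n|\leq N}e^{in\alpha(Y)}$ on a maximal torus. As $G$ is adjoint, $\phi_\pi\to1_{\{e\}}$ pointwise when $N\to\infty$. Hence, for some $l$, the closed set $E=\{k:a(k)=a(l),\ b(k)=b(l)\}$ has positive measure.

The functions $\langle W_\pi(\cdot),W_\pi(l)\rangle$ are bounded in $\fal(K)$ and tend pointwise to $1_E$. By Fatou's lemma $1_E$ has summable Fourier coefficients, so it agrees a.e.\ with a continuous function. Since $K$ is connected, $E$ is conull, and so $E=K$.
\end{proof}

\subsection{The isomorphism theorem}

\begin{proposition}\label{prop:conn}
Let $G$ and $H$ be compact, and let $\psi:H\to G$ be bi-admissible with $\psi(e)=e$. Then $\psi:H_e\to G_e$ is a twisted isomorphism, and $G_e\cong H_e$. If $p\neq2$, then $\psi|_{H_e}$ is an isomorphism or an anti-isomorphism.
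\end{proposition}

\begin{proof}
We use only the conclusion of Lemma \ref{lem:comp}, which is symmetric in $G_e$ and $H_e$. So let us write $G$ and $H$ for these components. We index their simple factors by disjoint sets $I$ and $J$, and use the notation of Section \ref{ssec:structure}.

By the Cohen--Host theorem, composition with $\psi$ or with $\psi^{-1}$ takes one-dimensional characters to one-dimensional characters. Hence $\psi(H')=G'$.

Call $i\in I$ and $j\in J$ \emph{matched} if $q_i\circ\psi=\beta\circ q_j$ for an isomorphism or anti-isomorphism $\beta$ of the adjoint groups. Then $\psi(\ker q_j)=\ker q_i$, so each index has at most one partner. We claim that each index has a partner.

If not, choose an unmatched index of least type. By symmetry we may take it to be some $i\in I$. Consider the identity component of $H'\cap\bigcap_{j\text{ matched}}\ker q_j$, which is the image of the product of the unmatched $\tilde H_j$. The map $\psi$ carries it onto the corresponding subgroup of $G$, on which $q_i$ is not constant. So there is an unmatched $j$ such that the admissible map $f=q_i\circ\psi\circ q$ depends on the $j$th coordinate of $\tilde H$.

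Write $\tilde H=\tilde H_j\times K$ and $\beta_k(x)=f(x,k)f(e,k)^{-1}$. By Proposition \ref{prop:simple}, each $\beta_k$ is trivial, or is a covering homomorphism or anti-homomorphism. Under conjugation by the adjoint group $q_i(G)$, such maps form finitely many compact orbits in the uniform topology, and the non-trivial orbits are free. Since $K$ is connected, $\beta_k=a(k)\beta_e(\cdot)a(k)^{-1}$, with $a$ continuous and $\beta_e$ non-trivial. Lemma \ref{lem:prod} now gives $f(x,k)=\beta_e(x)$. So $i$ and $j$ are matched, which is a contradiction.

Let $J_-$ consist of the indices matched by anti-isomorphisms, and put $\tilde\psi=\psi\circ q\circ\iota$. The composition of $\tilde\psi$ with each $q_i$, and with each one-dimensional character, is a homomorphism. Thus $\tilde\psi(xy)\tilde\psi(y)^{-1}\tilde\psi(x)^{-1}$ takes its values in the totally disconnected group $Z(G)\cap G'$, and so equals $e$. This shows that $\psi$ is a twisted isomorphism, and that $G\cong\tilde H/\iota(\ker q)$.

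Each $\tilde H_j$ has a Chevalley involution, an automorphism which inverts a maximal torus and hence inverts the centre. Applying these in the coordinates of $J_-$ gives an automorphism of $\tilde H$ which agrees with $\iota$ on $\ker q$. Therefore $G\cong\tilde H/\ker q\cong H$.

Finally, suppose that $j\notin J_-$ and $l\in J_-$, with partners $i$ and $k$. The map $(q_i,q_k)\circ\psi\circ q$ is admissible on $\tilde H_j\times\tilde H_l$, and it acts on coefficients by transposing the second tensor factor. So partial transposition is bounded on $\smat^p(\mathbb C^n\otimes\mathbb C^n)$, uniformly in $n$. But it exchanges the flip, of norm $n^{2/p}$, with a rank one matrix of norm $n$. Hence $p=2$.
\end{proof}

\begin{theorem}\label{theo:main}
Let $1<p\leq\infty$, let $\ome(\pi)=\theta(\log d_\pi)$ be as above, and let $G$ and $H$ be compact groups.

{\bf (i)} If $\pfal(G,\ome)\cong\pfal(H,\ome)$ as complex algebras, then $G_e\cong H_e$ as compact groups.

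{\bf (ii)} Suppose $G$ is connected. Then the algebras are isomorphic if and only if $G\cong H$, and every algebra isomorphism is isometric. The algebra isomorphisms are exactly the maps $u\mapsto u(s_0\psi(\cdot))$ with $s_0\in G$, where $\psi:H\to G$ is a topological isomorphism or anti-isomorphism if $p\neq2$, and a twisted isomorphism if $p=2$.

{\bf (iii)} Suppose $G$ is a Lie group. Then the algebras are isomorphic if and only if $G_e\cong H_e$ and $[G:G_e]=[H:H_e]$.
\end{theorem}

\begin{proof}
An algebra isomorphism is induced by a bi-admissible homeomorphism, which we may translate so that it fixes $e$. Proposition \ref{prop:conn} gives (i) and the necessity statements in (ii) and (iii). By Lemma \ref{lem:funct}, isomorphisms and anti-isomorphisms induce isometries. The same lemma gives $\fA(G)\cong\fA(G_e)^n$ when $[G:G_e]=n<\infty$, which completes (iii).

Now let $\psi$ be a twisted isomorphism. For $\pi\in\widehat G$, write $\pi\circ\psi\circ q\circ\iota=\pi_+\times\pi_-$, where $\pi_-$ is the factor belonging to the coordinates in $J_-$. Composition with $\psi$ maps $\trig_\pi$ onto $\trig_\sig$, where $\sig\circ q=\pi_+\times\bar\pi_-$, and acts on coefficients by partial transposition. This preserves $\norm{\cdot}_2$. The correspondence $\pi\mapsto\sig$ is bijective because $\psi$ is a homeomorphism. So we obtain an isometric isomorphism when $p=2$.
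\end{proof}

\section{Disconnected groups}\label{sec:disc}

\subsection{The case $p=2$}
The following example is a form of the familiar fact that the two non-abelian groups of order $8$ have isomorphic conjugacy class association schemes.

\begin{example}\label{ex:two}
Let $D$ and $Q$ be the dihedral and quaternion groups of order $8$. Each has a centre $\{e,z\}$ with quotient $(\mathbb Z/2)^2$. Let $\psi:Q\to D$ be a bijection which induces an isomorphism of these quotients. Composition with $\psi$ matches up the four one-dimensional characters. It also matches up the remaining spaces $\trig_\pi=\{u:u(z\,\cdot)=-u\}$, for which $d_\pi=2$. When $p=2$,
\[
\norm{u}_\fA=\sum_\pi\ome(\pi)d_\pi\norm{P_\pi u}_{L^2},
\]
so $\fal^2(D,\ome)\cong\fal^2(Q,\ome)$ isometrically. Applying $\psi$ in each coordinate gives, in the same way, an isometric isomorphism $\fal^2(D^{\mathbb N},\ome)\cong\fal^2(Q^{\mathbb N},\ome)$. These two groups have no isomorphic open subgroups: every open subgroup of $D^{\mathbb N}$ contains a copy of $D$, whereas all involutions in $Q^{\mathbb N}$ are central.
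\end{example}

For the rest of this section $p\neq2$, $\ome=1$, and $\psi:H\to G$ is bi-admissible.

\subsection{Parallelograms}

\begin{proposition}\label{prop:par}
At least one of the identities
\[
\psi(ab^{-1}c)=\psi(a)\psi(b)^{-1}\psi(c),\qquad\psi(cb^{-1}a)=\psi(a)\psi(b)^{-1}\psi(c)
\]
holds on a subset of $H^3$ of positive measure.
\end{proposition}

\begin{proof}
Let $\mu$ be the sum of the distributions in $G$ of $\psi(a)\psi(b)^{-1}\psi(c)\psi(ab^{-1}c)^{-1}$ and of $\psi(a)\psi(b)^{-1}\psi(c)\psi(cb^{-1}a)^{-1}$. We must show that $\mu(\{e\})>0$. Put $Q(\pi)=\int\phi_\pi\,d\mu$.

\emph{Step 1: $Q(\pi)$ controls $T_{\sig,\pi}$.} Fix $\pi$. Let $M_\sig=\int\bar\sig\otimes\Psi_\pi$ and $M_\sig'=\int\sig^*\otimes\Psi_\pi$, and compute their norms with $\mathrm{Tr}\otimes\tau$. Expanding the fourth power gives $\norm{M_\sig}_4^4=\int\overline{\mathrm{Tr}\,\sig(h)}\,k(h)\,dh$, where
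\[
k(h)=\iiint\phi_\pi\bigl(\psi(a)\psi(b)^{-1}\psi(c)\psi(h^{-1}ab^{-1}c)^{-1}\bigr)\,da\,db\,dc .
\]
The central average of $k$ is continuous and has non-negative Fourier coefficients. So $k(e)=\sum_\sig d_\sig\norm{M_\sig}_4^4$. Treating $M'_\sig$ likewise, we get
\[
Q(\pi)=\sum_\sig d_\sig\bigl(\norm{M_\sig}_4^4+\norm{M_\sig'}_4^4\bigr)\in[0,2].
\]

Fix also $\sig$, and write $d=d_\sig$, $m=m(\pi,\sig)$, $T=T_{\sig,\pi}$ and $b_{ij}=\int\bar\sig_{ji}\Psi_\pi$. For the rank one matrix $y$, put
\[
n_r=d^{\frac1r-\frac12}\bigl(\Ee\norm{Ty}_r^r\bigr)^{1/r}=\Bigl(d\,\Ee\Bigl\Vert\sum g_ig_j'b_{ij}\Bigr\Vert_r^r\Bigr)^{1/r}.
\]
Then $n_2=m\leq1$, and $n_r$ is log-convex in $1/r$. Let $4\leq r<\infty$. Two applications of (\ref{eq:khin}) bound $n_r^r$ by $C_rd\sum\norm{M}_r^r$, where $M$ runs over four matrices: $M_\sig$, $M_\sig'$, and the row and the column formed from all of the $b_{ij}$. The first two are contractions. By Bessel's inequality the last two have operator norm at most $d^{-1/2}$, so they satisfy $\norm{M}_4^4\leq m^2/d^2$. Moreover
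\[
m^2/d=\norm{M_\sig}_2^2\leq d^{1/2}\norm{M_\sig}_4^2\leq Q(\pi)^{1/2}.
\]
Since $\norm{M}_r^r\leq\norm{M}_4^4$ for contractions, we conclude that
\begin{equation}\label{eq:nr}
n_r^r\leq C_rQ(\pi)^{1/2}\qquad(4\leq r<\infty).
\end{equation}

\emph{Step 2: a trace estimate.} Write $\Phi^\sharp\tau(y\sig(\cdot))=\sum_\pi\tau((S_\pi y)\pi(\cdot))$, so that $\sum_\pi\norm{S_\pi y}_p\leq C\norm{y}_p$. For either random matrix $y$,
\[
t(\sig,\pi):=d^{-2}\,\mathrm{Tr}\bigl(P_\sig\Phi P_\pi\Phi^\sharp|_{\trig_\sig}\bigr)=\Ee\,\tau\bigl((S_\pi y)(Ty)\bigr).
\]
We claim that there are $\gamma>0$ and $C$, independent of $\sig$, and numbers $s(\sig,\pi)\geq0$ with
\begin{equation}\label{eq:t}
|t(\sig,\pi)|\leq s(\sig,\pi)Q(\pi)^\gamma,\qquad\sum_\pi s(\sig,\pi)\leq C.
\end{equation}
If $p<2$, then $2<p'<\infty$, so (\ref{eq:nr}) and $n_2\leq1$ give $n_{p'}\leq CQ(\pi)^\gamma$. Take $y$ of rank one. The inequalities of H\"older and Kahane give $|t(\sig,\pi)|\leq Cd^{\frac1p-\frac12}n_{p'}\,\Ee\norm{S_\pi y}_p$. Since $\Ee\norm{y}_p\leq d^{\frac12-\frac1p}$, the claim follows.

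If $p>2$, then $p'<2$, and $n_{p'}\leq C$ by (\ref{eq:dual}). Interpolating with $n_4$ gives $m=n_2\leq CQ(\pi)^\gamma$. Now take $y$ Gaussian, to get $|t(\sig,\pi)|\leq m(\Ee\norm{S_\pi y}_2^2)^{1/2}\leq Cm\,\Ee\norm{S_\pi y}_p$. The claim follows again.

\emph{Step 3: averaging.} Call a continuous, central, positive definite function with value $1$ at $e$ a \emph{peak}. Peaks are the countable convex combinations of normalized characters, and there are peaks with arbitrarily small support. For a peak $v=\sum v_\sig\phi_\sig$ on $H$, put
\[
w(\pi)=\sum_\sig v_\sig t(\sig,\pi),\qquad W=\sum_\pi w(\pi)\phi_\pi,\qquad W'=\sum_\pi|w(\pi)|\phi_\pi .
\]
As $\Phi\Phi^\sharp$ is the identity, $\sum w(\pi)=1$. By (\ref{eq:t}), $\sum|w(\pi)|\leq C$, and the $\pi$ with $Q(\pi)$ sufficiently small contribute at most $\frac12$ to this sum. So there is $\delta>0$, independent of $v$, with
\[
\int W'\,d\mu=\sum_\pi|w(\pi)|Q(\pi)\geq\delta .
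\]
Since $\sum_\pi\phi_\pi(g)P_\pi u=\int_Gu(xgx^{-1}\,\cdot)\,dx$, computing the traces gives
\[
W(g)=\int_G\int_Hv\bigl(\psi^{-1}(xgx^{-1}\psi(s))\,s^{-1}\bigr)\,ds\,dx,
\]
where the integrand is $0$ when it is undefined. By uniform continuity of $\psi$, the support of $W$ shrinks to $\{e\}$ along with that of $v$.

Fix a peak $f$ on $G$. Points are sets of synthesis for $\fal(G)$ (\cite{eymard}); that is, $f-1$ is a limit in $\fal(G)$ of functions vanishing near $e$. Hence $\norm{fW-W}_\fal\to0$ as the support of $v$ shrinks. Multiplication by $f$ acts on coefficient sequences by a positive, sum-preserving operator $K$ on $\ell^1(\widehat G)$. Thus
\[
\norm{fW'-W'}_\fal=2\norm{(|w|-K|w|)_+}_{\ell^1}\leq2\norm{w-Kw}_{\ell^1}=2\norm{W-fW}_\fal\longrightarrow0 .
\]
It follows that $\delta\leq C\int|f|\,d\mu$. Shrinking the support of $f$ gives $\mu(\{e\})\geq\delta/C$.
\end{proof}

By Proposition \ref{prop:conn} and translation, $\psi$ is affine or anti-affine on each component. So each $\pi\circ\psi$ is a trigonometric polynomial there. The zero set of a trigonometric polynomial on a connected group is null or everything. Consequently, on each component of $H^3$, each identity above holds either everywhere or on a null set. The same is true on $H$ for an identity $\psi=\beta$, where $\beta$ is a continuous homomorphism.

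We shall also use the following fact. If a closed set $E$ is a union of components, then the averages of $1_E$ over the cosets of an open normal subgroup $N$ tend to $1_E$ in $L^1$ as $N$ decreases.

\begin{lemma}\label{lem:blr}
Suppose the first identity of Proposition \ref{prop:par} holds on a set of positive measure. Then there are an open subgroup $H_0$, a point $c\in H$ and an injective continuous homomorphism $\beta:H_0\to G$ such that $\psi(kc)=\beta(k)\psi(c)$ for all $k$ in a set of positive measure.
\end{lemma}

\begin{proof}
By the remarks above, there is an open normal subgroup $H_0$ such that the identity holds with density at least $\frac9{10}$ on some coset of $H_0^3$. Fix a suitable $b$, and put $h=ab^{-1}$ and $\gamma(h)=\psi(hb)\psi(b)^{-1}$. Then $\psi(hc)=\gamma(h)\psi(c)$ with density at least $\frac9{10}$ on a set $h_0H_0\times c_0H_0$.

Let $k$ be any element of $H_0$. With density at least $\frac45$, the last equation holds at both $(h,c)$ and $(hk^{-1},kc)$. In that case $\psi(kc)\psi(c)^{-1}=\gamma(hk^{-1})^{-1}\gamma(h)$. Fixing a suitable $h$, we see that $\psi(kc)\psi(c)^{-1}$ takes a single value $\beta(k)$ for at least $\frac45$ of the $c$ in $c_0H_0$. Any three sets of density $\frac45$ meet, so $\beta$ is a homomorphism. It is continuous and injective because $\psi$ is uniformly continuous and injective. Fubini's theorem supplies $c$.
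\end{proof}

\subsection{Open subgroups}
We do not know in advance that $\psi$ respects null sets, so it is not yet clear that $\beta$ has open range. The next lemma settles this. Its first step is of the kind found in \cite{lo} and \cite{simon}.

\begin{lemma}\label{lem:interior}
Suppose that $H$ has no open abelian subgroup, and that $\psi$ agrees with an injective continuous homomorphism $\beta:H\to G$ on a set of positive measure. Then $\psi=\beta$ on a non-empty open set.
\end{lemma}

\begin{proof}
Let $U$ be the union of the components on which $\psi=\beta$. It is closed, and differs from $\{\psi=\beta\}$ by a null set. Since $\psi$ maps components onto components, $\beta(H_e)=G_e$. The set $V=\{s:\psi(s)\in\beta(s)G_e\}$ is a closed union of components containing $U$.

Suppose that $U$ has empty interior. Then $H_e$ is not open, so $\beta^{-1}(G_e)=H_e$ is null. We shall show that every $n\times n$ matrix $[\eps_{ij}]$ of zeros and ones is a Schur multiplier of $\smat^p$ of norm at most $C_0=\norm{\Phi}\norm{\Phi^\sharp}$. This is impossible for $p\neq2$. Indeed, Schur multiplication by a Hadamard matrix exchanges that matrix, of norm $n^{\frac12+\frac1p}$, with the matrix of ones, of norm $n$.

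\emph{Step 1: finding the pattern.} For $t\in H^n$ and $S\subseteq\{1,\dots,n\}$, let
\[
E_S(t)=\{s:st_j\in U\text{ exactly when }j\in S\}.
\]
Its measure is continuous in $t$. For $t$ in an open neighbourhood of the identity, $\bigcap_jUt_j^{-1}$ has positive measure. Take a point $s$ all of whose neighbourhoods meet this intersection in positive measure. An arbitrarily small change in the $t_j$ with $j\notin S$ puts those $st_j$ outside $U$, and then $E_S(t)$ has positive measure. So this happens on a dense open subset of the neighbourhood.

Intersecting over $S$, we find that the tuples $(s_i,t_j)\in H^{2n}$ with $1_U(s_it_j)=\eps_{ij}$ form a set of positive measure. Pass to a subset of positive measure on which $[1_V(s_it_j)]$ is constant. Since $\beta^{-1}(G_e)$ is null, almost every tuple has $\psi(s_kt_l)\notin\beta(s_it_j)G_e$ whenever $(k,l)\neq(i,j)$. Now $G_e$ is the intersection of the open normal subgroups of $G$. By regularity of Haar measure there is one of these, $M$, such that on a set of tuples of positive measure
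\begin{equation}\label{eq:sep}
\psi(s_kt_l)\in\beta(s_it_j)M\quad\text{only if}\quad(k,l)=(i,j)\text{ and }s_it_j\in V.
\end{equation}

Fix $\delta>0$. For a sufficiently small open normal subgroup $N$ of $H$, the following hold:
\begin{itemize}
\item $\beta(N)\subseteq M$, and $\psi(sN)\subseteq\psi(s)M$ for all $s$;
\item for one of our tuples, now fixed, the densities of $U$ and $V$ in each $s_iNt_j$ are within $\delta$ of $1_U(s_it_j)$ and $1_V(s_it_j)$;
\item for some $s_0\in U$, the density of $U$ in $s_0N$ exceeds $1-\delta$.
\end{itemize}

\emph{Step 2: an equivariant extension.} Let $\rho\in\widehat N$ have dimension $d\geq n$. For unit vectors $x,y$, let $e_{x,y}$ be the measure on $N$ with density $d\,\overline{x^*\rho(\cdot)y}$. It is represented by $xy^*$ in $\rho$, and by $0$ in the other irreducible representations of $N$. Let $R$ be $d$ times the number of $H$-conjugates of $\rho$. By Clifford's theorem, for $\sig\in\widehat H$, the matrix $\sig(e_{x,y})$ is either $0$ or a partial isometry whose support has normalized trace $1/R$.

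The coefficient of $1_N\,x^*\rho(\cdot)y$ at $\sig$ is $c_\sig\sig(e_{x,y})^*$, where $c_\sig=d_\sig^2/(d[H:N])$. Taking $x=y$ and evaluating at $e$ shows that the sum of the $c_\sig$, over the $\sig$ containing $\rho$, is $R$. Therefore
\begin{equation}\label{eq:cliff}
\norm{1_N\,x^*\rho(\cdot)y}_{\pfal(H)}=R^{1/p'},\qquad\sup_\sig\norm{\sig(e_{x,y})}_{p'}=R^{-1/p'}.
\end{equation}

Define $F$ on $G$ by $F(\psi(s_0)^{-1}\psi(s_0k))=\rho(k)$ for $k\in N$, and $F=0$ elsewhere. Put
\[
Z(g)=\int_N\int_N\rho(k)^{-1}F(\beta(k)g\beta(l))\rho(l)^{-1}\,dk\,dl .
\]
Then $Z$ is supported in $M$, its values are contractions, and $Z(\beta(k)g\beta(l))=\rho(k)Z(g)\rho(l)$ for $k,l\in N$. So $Z(e)$ is a scalar $\zeta$. We have $|\zeta-1|\leq2\delta$, because $F(\beta(k))=\rho(k)$ whenever $s_0k\in U$.

Fix a unit vector $x_0$ and let $z=x_0^*Z(\cdot)x_0$. This is an average of translates of functions $x^*F(\cdot)y$. So (\ref{eq:cliff}) gives $\norm{z}_{\pfal(G)}\leq\norm{\Phi^\sharp}R^{1/p'}$.

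\emph{Step 3: a Schur multiplier.} For unit vectors $x_i,y_j$, consider the measures $w_i=\delta_{s_i}*e_{x_i,x_0}$ and $w_j'=e_{x_0,y_j}*\delta_{t_j}$ on $H$. Each $w_i*w_i^*$ is a minimal projection in the block of $L^1(N)$ belonging to $\rho(s_i^{-1}\cdot s_i)$. Among indices sharing a block, choose the $x_i$ to correspond, under fixed unitary intertwiners, to a uniformly random orthonormal family. This is possible as $d\geq n$. Then each $x_i$ is uniformly distributed, and $\sum w_i*w_i^*\leq1$. Independently, choose the $y_j$ in the same way, so that $\sum w_j'^**w_j'\leq1$.

Given $n\times n$ matrices $c$ and $c'$, let
\[
u(g)=\sum_{i,j}c_{ij}\,x_i^*Z\bigl(\beta(s_i)^{-1}g\beta(t_j)^{-1}\bigr)y_j,\qquad
\mu=\sum_{i,j}c_{ij}'\,w_i*e_{x_0,x_0}*w_j'.
\]
If $z$ has coefficient $a$ at $\pi$, then $u$ has coefficient $\sum c_{ij}\,\pi\beta(w_j')^*\,a\,\pi\beta(w_i)^*$. This is $c^T\otimes a$ multiplied by a row contraction and a column contraction. Hence $\norm{u}_{\pfal}\leq\norm{c}_{\smat^p}\norm{z}_{\pfal}$. In the same way, the norm $\sup_\sig\norm{\sig(\mu)}_{p'}$ of $\mu$ as a functional on $\pfal(H)$ is at most $\norm{c'}_{\smat^{p'}}R^{-1/p'}$. Thus
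\[
\Bigl|\int\Phi u\,d\mu\Bigr|\leq C_0\norm{c}_{\smat^p}\norm{c'}_{\smat^{p'}} .
\]
The $(k,l)$ term of $\mu$ is a multiple of $\delta_{s_k}*e_{x_k,y_l}*\delta_{t_l}$. By (\ref{eq:sep}) it sees only the $(k,l)$ term of $u$. Averaging over the random vectors, we get $\Ee\int\Phi u\,d\mu=\sum c_{ij}c_{ij}'\Theta_{ij}^\rho$, where
\[
\Theta_{ij}^\rho=\int_N\tau\bigl(Z(g_{ij}(k))\rho(k)^*\bigr)\,dk,\qquad g_{ij}(k)=\beta(s_i)^{-1}\psi(s_ikt_j)\beta(t_j)^{-1}.
\]
So $\Theta^\rho$ is a Schur multiplier of $\smat^p$ of norm at most $C_0$.

\emph{Step 4: averaging over $\rho$.} If $s_it_j\notin V$, then $\Theta^\rho_{ij}=0=\eps_{ij}$ by (\ref{eq:sep}). Otherwise the closed set $N_{ij}=\{k\in N:s_ikt_j\in V\}$ has density at least $1-\delta$. On it $g_{ij}(k)=\beta(h_{ij}(k)k)$ for a continuous function $h_{ij}$ with values in $H_e$. Hence
\[
\Bigl|\Theta_{ij}^\rho-\int_{N_{ij}}\phi_\rho(h_{ij}(k))\,dk\Bigr|\leq3\delta .
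\]
We have $h_{ij}(k)=e$ exactly when $\psi=\beta$ at $s_ikt_j$, which happens with density within $\delta$ of $\eps_{ij}$. Choose a neighbourhood $\Omega$ of $e$ such that each $h_{ij}$ lies in $\Omega\setminus\{e\}$ with density less than $\delta$.

There is a finite convex combination $v$ of normalized characters of $N$ with $|v|<\delta$ off $\Omega$. Since $N$ has no open abelian subgroup, it has irreducible representations $\rho_0$ of arbitrarily large dimension (\cite{moore}). Each constituent of $\rho_0\otimes\rho_1$ has dimension at least $d_{\rho_0}/d_{\rho_1}$. So, on replacing $v$ by $\phi_{\rho_0}v$, we may assume that $v=\sum v_\rho\phi_\rho$ involves only dimensions $d_\rho\geq n$.

The multiplier $\sum v_\rho\Theta^\rho$ then has norm at most $C_0$, and its entries are within $6\delta$ of the $\eps_{ij}$. Letting $\delta\to0$ gives the promised bound for $[\eps_{ij}]$.
\end{proof}

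\begin{theorem}\label{theo:open}
Let $1<p\leq\infty$ with $p\neq2$, and let $G$ and $H$ be compact groups.

{\bf (i)} Every algebra isomorphism $\pfal(G)\to\pfal(H)$ has the form $u\mapsto u\circ\psi$, where the cosets of open subgroups on which $\psi$ is affine or anti-affine have dense union in $H$. In particular, $G$ and $H$ have isomorphic open subgroups.

{\bf (ii)} The groups have isomorphic open subgroups if and only if the algebras $\pfal(G)$ and $\pfal(H)$ have isomorphic non-zero ideals generated by idempotents.
\end{theorem}

\begin{proof}
We first show that every bi-admissible $\psi$ is affine or anti-affine on some coset of an open subgroup. If $H$ has an open abelian subgroup, we may assume that $H$ is abelian and $\psi(e)=e$. Let $G_0\subseteq\psi(H)$ be an open subgroup. Then $\psi^{-1}$ induces a bounded homomorphism $\fal(H)=\pfal(H)\to\pfal(G_0)\subseteq\fal(G_0)$. By the Cohen--Host theorem $\psi^{-1}$ is a homomorphism on an open subgroup, and hence so is $\psi$.

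Otherwise, after composing with inversion if necessary, we apply Proposition \ref{prop:par} and Lemma \ref{lem:blr}. We then apply Lemma \ref{lem:interior} to the map $k\mapsto\psi(kc)\psi(c)^{-1}$ on $H_0$.

This argument applies to the restriction of $\psi$ to any coset of an open subgroup. The union in (i) is thus a union of components whose image in $H/H_e$ is dense, so it is dense in $H$. As $\psi$ is open and injective, any one of the cosets provides isomorphic open subgroups.

For (ii), the ideals in question have the form $1_E\pfal(G)$ and $1_{E'}\pfal(H)$, with $E$ and $E'$ clopen. An isomorphism between them is bounded and is induced by a homeomorphism $E'\to E$. After translation, this restricts to a bi-admissible map on an open subgroup, and the argument above applies. Conversely, Lemma \ref{lem:funct} gives $1_{G_0}\pfal(G)\cong\pfal(G_0)$ for every open subgroup $G_0$.
\end{proof}

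\section{Summary of results}

\subsection{The table.}
Here $1<p\leq\infty$. Each entry records what follows from the existence of an algebra isomorphism $\pfal(G)\cong\pfal(H)$. The mark (c) means that the converse holds too, and (w) means that the result holds with the weights $\theta(\log d_\pi)$.

\smallskip
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
& $p\neq2$ & $p=2$\\ \hline
$G$ connected & $G\cong H$ (c, w) & $G\cong H$ (c, w)\\ \hline
$G$ Lie & $G_e\cong H_e$, same index (c, w) & $G_e\cong H_e$, same index (c, w)\\ \hline
$G$ compact & $G_e\cong H_e$ (w); & $G_e\cong H_e$ (w); isomorphic open\\
& isomorphic open subgroups & subgroups need not exist\\ \hline
\end{tabular}
\end{center}

\subsection{Questions.}
Two points remain unsettled.

{\bf (a)} In Theorem \ref{theo:open} (i), do the cosets always cover $H$? This is so when $H$ is a Lie group, by Proposition \ref{prop:conn}.

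{\bf (b)} Does Theorem \ref{theo:open} hold with dimension weights? Our proof uses the fact that the two quantities in (\ref{eq:cliff}) are reciprocal, which can fail in the weighted case.

\end{document}
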